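\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\str}[2]{\xrightarrow[#2]{#1}}
\newcommand{\res}{\backslash}
\newcommand{\only}{{\upharpoonright}}
\newcommand{\lmerge}{\mathbin{\lfloor\!\!\lfloor}}
\newcommand{\stopn}{\mathsf{end}}
\newcommand{\Cmp}{\mathsf{Cmp}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\red}{\mathrm{red}}

\title{Presenting the Equations of CCS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
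A distributive law descends to a quotient of the syntax exactly when it preserves the defining equations. This leaves open whether all valid equations of a language are preserved, and whether they have a finite presentation. We answer both questions for recursion-free CCS with communication and restriction. Modulo strong bisimilarity, the valid equations are preserved, and over a finite alphabet they are decidable. They have no finite base, however, and not even a base in boundedly many variables. This remains true after adding left merge, communication merge, or any other auxiliary operators of that kind. Modulo observation congruence, or any equivalence between rooted branching bisimilarity and weak trace equivalence, the valid equations over a sufficiently large finite alphabet are not recursively enumerable. Hence no effective proof system is sound and complete for them.
\end{abstract}

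\section{Introduction}

A process calculus is usually described twice, by operational rules and by algebraic laws. In the categorical account of operational semantics~\cite{TP97}, the rules define a distributive law $\lambda$ of the term monad over a behaviour functor. Bonsangue, Hansen, Kurz and Rot~\cite{BHKR15} showed how to combine the two descriptions: $\lambda$ descends to terms modulo a set of equations if and only if it \emph{preserves} these equations, which is a condition on single transitions. They also observed that equations can hold in the final coalgebra without being preserved. Two questions therefore arise for any given language. Is the set of all its valid equations preserved? And does this set have a finite \emph{base}, that is, a finite subset from which the others follow, so that the resulting distributive law is finitely presented?

The natural language for which to ask this is Milner's CCS~\cite{Mil89}, where the search for a base has a long history. Hennessy and Milner~\cite{HM85} axiomatised closed recursion-free terms using an infinite expansion scheme. Bergstra and Klop~\cite{BK84} replaced the scheme by finitely many laws for two auxiliary operators, left merge and communication merge, and Moller~\cite{Mol89} proved that auxiliary operators are necessary. For equations with variables, Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{AFIL09} found a finite base for communication without restriction. Aceto, Ing\'olfsd\'ottir, Luttik and van Tilburg~\cite{AILT08} found one for restriction and relabelling without communication. The first of these two results has since been carried over to rooted branching bisimilarity~\cite{ACIL22}. But the purpose of restriction is to make communication private. To our knowledge, the problem for the two features together, left open in~\cite{AILT08}, has remained unsolved.

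In this paper we solve it, for both strong and weak equivalences. We prove the following about recursion-free CCS, with or without relabelling.
\begin{enumerate}
\item Modulo strong bisimilarity, the set of all valid equations is preserved. It thus presents a distributive law, and it is decidable when the signature is finite (Corollary~\ref{cor:preserved}).
\item If there are at least four names, these equations have no finite base, nor any base in boundedly many variables (Theorem~\ref{thm:nobase}). This holds for infinite alphabets too, and in the presence of any set of \emph{dynamic} auxiliary operators, a class which includes the two merges.
\item Modulo any equivalence between rooted branching bisimilarity and weak trace equivalence, the valid equations over a sufficiently large finite alphabet are not recursively enumerable (Theorem~\ref{thm:weak}). In this case neither auxiliary operators of any kind nor additional effective inference rules can give completeness.
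\end{enumerate}
The last result applies in particular to Milner's observation congruence. Every closed term of the calculus denotes a finite tree, so the undecidability is caused by the variables alone.

\medskip
\noindent\textit{Outline.} Section~\ref{sec:ccs} introduces the calculus, its distributive law and its symbolic transitions. Sections~\ref{sec:preserved}, \ref{sec:nobase} and~\ref{sec:weak} prove the three results in turn. The second depends on the first, while the third can be read separately. Section~\ref{sec:conc} compares them with earlier work and lists what remains open.

\section{CCS and Its Distributive Law}\label{sec:ccs}

\subsection{Basic Definitions}

Fix a set $A$ of \emph{names}. The \emph{labels} $\alpha,\beta,\gamma,\delta$ are the names $a$ and the co-names $\bar a$, where $\bar{\bar a}=a$. The set $\Act$ of \emph{actions} $\mu,\nu$ consists of the labels and $\tau$. A \emph{relabelling} is a map $f$ on labels with $f(\bar\alpha)=\overline{f(\alpha)}$, extended by $f(\tau)=\tau$. It need not be injective. The \emph{static} operators are parallel composition, restriction by a set $L\subseteq A$, and relabelling:
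\[
\frac{x\tr{\mu}x'}{x\parallel y\tr{\mu}x'\parallel y}\qquad
\frac{y\tr{\mu}y'}{x\parallel y\tr{\mu}x\parallel y'}\qquad
\frac{x\tr{\alpha}x'\quad y\tr{\bar\alpha}y'}{x\parallel y\tr{\tau}x'\parallel y'}
\]
\[
\frac{x\tr{\mu}x'}{x\res L\tr{\mu}x'\res L}\ (\mu\notin L\cup\bar L)\qquad
\frac{x\tr{\mu}x'}{x[f]\tr{f(\mu)}x'[f]}
\]
The other operators of CCS disappear after one step. We treat them uniformly.

\begin{definition}\label{def:calculus}
An operator $g$ is \emph{dynamic} if all its rules have the form
\[
\frac{\{x_i\tr{\mu_i}y_i \mid i\in I\}}{g(x_1,\dots,x_m)\tr{\mu}t}
\]
subject to three conditions.
\begin{enumerate}
\item The term $t$ is built with $0$ and static operators from the variables $y_i$ for $i\in I$, each used exactly once, and $x_j$ for $j\notin I$, each used at most once.
\item A rule with a $\tau$-premise has no other premise, and has $\mu=\tau$.
\item Only finitely many rules have any given set of premises.
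\end{enumerate}
A \emph{CCS calculus} consists of parallel composition, all restrictions, either all relabellings or none, and a set of dynamic operators which includes $0$, the prefixes $\mu.x$ and the choice $x+y$. The targets of its rules must be terms of the calculus.
\end{definition}

\begin{example}
The constant $0$ has no rules, a prefix has the rule $\mu.x\tr{\mu}x$, and $x+y$ has the transitions of $x$ and those of $y$. The left merge $x\lmerge y$ has the first rule of parallel composition and the communication merge $x\mid y$ has the third, with the same targets. Hennessy's merge~\cite{Hen88} has both. All these operators are dynamic.
\end{example}

We fix a CCS calculus and write $\sim$ for strong bisimilarity. An equation $p=q$ is \emph{valid}, written $p\simeq q$, if $\sigma(p)\sim\sigma(q)$ for all closed substitutions $\sigma$. Validity is a congruence and is closed under substitution. A \emph{base} is a set of valid equations from which all valid equations follow in equational logic.

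Let $T$ be the term monad and $BX=\mathcal P_\omega(\Act\times X)$. The rules are in the GSOS format, so they define a distributive law $\lambda\colon T(\Id\times B)\Rightarrow(\Id\times B)T$. This law \emph{preserves} a set $\E$ of equations if the following holds for each $p=q$ in $\E$, each set $X$ and each assignment $\theta$ of elements of $X\times BX$ to the variables: the elements $\lambda_X(\theta p)$ and $\lambda_X(\theta q)$ of $TX\times BTX$ agree once terms are identified modulo $\E$.

\begin{theorem}[{\cite[Section~4]{BHKR15}}]\label{thm:bhkr}
The law $\lambda$ preserves $\E$ if and only if the quotient monad $T/\E$ has a distributive law over the copointed functor $\Id\times B$ for which the quotient map is a morphism of distributive laws.
\end{theorem}

Closed terms denote finite trees. A closed term $p\not\sim0$ is \emph{prime} if $p\sim q\parallel r$ implies $q\sim0$ or $r\sim0$. We need the unique decomposition theorem for finite processes.

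\begin{theorem}[{\cite{Mol89,LvO05}}]\label{thm:ud}
Every closed term is bisimilar to a parallel composition of finitely many primes, which are unique up to order and bisimilarity.
\end{theorem}

\subsection{Symbolic Transitions}

A \emph{hypothesis} $(x,\nu,y)$ is an assumed transition $x\tr{\nu}y$ between variables, and $y$ is its \emph{target}. We write $p\str{\mu}{H}p'$ if the rules derive $p\tr{\mu}p'$ using exactly the multiset $H$ of hypotheses. An empty $H$ is omitted. The transition is \emph{generic} if the targets in $H$ are distinct and do not occur in the terms under discussion.

A position in a term is \emph{static} if all operators strictly above it are static. The following facts are proved by induction on derivations, directly from Definition~\ref{def:calculus}.

\begin{enumerate}
\item[(S1)] A term has finitely many transitions with hypotheses from a given finite set. A transition does not increase the number of variable occurrences, and $|H|$ is at most this number. Either it only replaces variables by variables, or it decreases the number of dynamic operators other than $0$.
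\item[(S2)] Each hypothesis used contributes one occurrence of its target, at a static position. Nothing is copied, and a static occurrence of a variable which is not used survives at a static position.
\item[(S3)] For any substitution $\sigma$, the transitions of $\sigma(p)$ are obtained exactly as follows. Take a generic transition $p\str{\mu}{H}p'$ and, for each $h=(x,\nu,y)$ in $H$, a transition $\sigma(x)\str{\nu}{H_h}s_y$. Then $\sigma(p)$ has a $\mu$-transition to $\sigma'(p')$ with hypotheses $\biguplus_h H_h$, where $\sigma'$ extends $\sigma$ by $y\mapsto s_y$.
\item[(S4)] If $H$ contains a hypothesis with action $\tau$, then $\mu=\tau$ and the derivation is a single branch from this hypothesis to the root.
\end{enumerate}

The \emph{components} of a term are its subterms at static positions whose head is not a static operator. A term is thus a context of static operators, filled with components. In a transition this context stays fixed, and either one component moves or two components synchronise. Whether a label at one position can synchronise with a label at another depends only on the context. If it can, we call the two labels \emph{linked}.

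A variable $x$ is \emph{active} in $p$ if $p$ has a transition with hypothesis $(x,\tau,x')$. Static contexts let $\tau$ through, so $x$ is active in $p$ if and only if it is active in some component of $p$.

\section{Valid Equations Are Preserved}\label{sec:preserved}

In this section we show that validity can be checked one symbolic transition at a time. The next definition is a strict form of de Simone's bisimulation under formal hypotheses~\cite{dS85}.

\begin{definition}
A \emph{symbolic bisimulation} is a symmetric relation $R$ on terms such that, whenever $p\mathrel Rq$ and $p\str{\mu}{H}p'$ is generic, there is a transition $q\str{\mu}{H}q'$ with $p'\mathrel Rq'$.
\end{definition}

Soundness of this notion is routine. For completeness, we must force a closed instance of $q$ to answer with the same hypotheses as $p$, although restriction may hide all their labels. We let each hypothesis release a marker process which only performs $\tau$, and so cannot be hidden. The markers are primes of large branching degree, an idea that we take from~\cite{Mol89,AFIL09}.

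\begin{theorem}\label{thm:symbolic}
Validity is the largest symbolic bisimulation.
\end{theorem}

\begin{proof}
If $R$ is a symbolic bisimulation, then by (S3) the pairs $(\sigma(p),\sigma(q))$ with $p\mathrel Rq$ and $\sigma$ closed form a bisimulation. Hence $R\subseteq{\simeq}$.

For the converse, let $S$ be a finite set of actions. Let $p\equiv_{S,0}q$ always hold. Let $p\equiv_{S,n+1}q$ hold if every generic transition of either term, whose hypotheses have their actions in $S$, is matched by the other term with the same $\mu$ and $H$ and with results related by $\equiv_{S,n}$. These relations are invariant under bijective renaming of variables, and they decrease as $S$ and $n$ grow. A transition has only finitely many candidate matches, so their intersection is a symbolic bisimulation. It therefore suffices to prove that $p\simeq q$ implies $p\equiv_{S,n}q$.

The markers are the terms
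\[
M_k=\tau.0+\tau^2.0+\dots+\tau^k.0\qquad(k\ge1),
\]
which are pairwise non-bisimilar. Each $M_k$ is prime. Indeed, two nontrivial factors would have only $\tau$-transitions, so any transition of their composition would leave one of them intact, whereas $M_k\tr{\tau}0$. Moreover, $M_k\parallel r$ has $k$ successors $\tau^i.0\parallel r$ of different depths. So a closed term with fewer than $k$ successors up to bisimilarity does not have $M_k$ as a factor. Finally, markers only ever perform $\tau$, so $D[M_k\parallel r]\sim M_k\parallel D[r]$ for every closed context $D$ whose hole is static.

Let $m$ be the total number of variable occurrences in $p$ and $q$. Take a forest of variables whose roots are the variables of $p$ and $q$, and in which each node of depth less than $n$ has $2m$ children for each action in $S$. We regard its edges as hypotheses. Finitely many terms are reachable from $p$ or $q$ by at most $n$ transitions whose hypotheses are edges. Let $d$ bound the number of such transitions of each of these terms. Assign to the edges $h$ distinct markers $M_h$ from among $M_{d+1},M_{d+2},\dots$, and define a closed substitution by recursion from the leaves:
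\[
\rho(x)=\sum_{h=(x,\nu,y)\text{ an edge}}\nu.\bigl(M_h\parallel\rho(y)\bigr).
\]
Write $M_H$ for the parallel composition of the $M_h$ with $h\in H$. By (S2), (S3) and the last property of markers, the transitions of $\rho(r)$ are, up to bisimilarity of their results, exactly
\begin{equation}\label{eq:marked}
\rho(r)\tr{\mu}M_H\parallel\rho(r')\qquad\text{for } r\str{\mu}{H}r'\text{ with $H$ a multiset of edges.}
\end{equation}
In particular, if $r$ is one of the reachable terms above, then no $M_h$ is a factor of $\rho(r)$.

We now prove the following by induction on $j\le n$: if $r$ and $t$ are reached from $p$ and $q$ by $n-j$ transitions along edges, and $\rho(r)\sim\rho(t)$, then $r\equiv_{S,j}t$. Let $j>0$, and by symmetry consider a generic transition $r\str{\mu}{H}r'$ with hypotheses over $S$. The variables of $r$ and $t$ have depth less than $n$, there are at most $m$ of them, and $|H|\le m$. We can therefore rename the targets so that $H$ consists of edges and remains generic. By~\eqref{eq:marked} there is a transition $t\str{\mu}{H'}t'$ along edges with
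\[
M_H\parallel\rho(r')\sim M_{H'}\parallel\rho(t').
\]
No $M_h$ is a factor of $\rho(r')$ or of $\rho(t')$, so Theorem~\ref{thm:ud} gives $H=H'$ and $\rho(r')\sim\rho(t')$. By induction $r'\equiv_{S,j-1}t'$, as required.

If $p\simeq q$ then $\rho(p)\sim\rho(q)$, and the case $j=n$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:preserved}
Let $\E$ be the set of all valid equations of a CCS calculus.
\begin{enumerate}
\item $\E$ is the set of equations that hold in the final $B$-coalgebra.
\item $\lambda$ preserves $\E$, so it induces a distributive law of the monad $T/\E$ over $\Id\times B$.
\item If $A$ and the set of dynamic operators are finite, then $\E$ is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) An equation that holds in the final coalgebra holds for the behaviours of closed terms. Conversely, the operations on the final coalgebra obey the rules. By Theorem~\ref{thm:symbolic}, the instances of valid equations form a bisimulation on it, so both sides of each instance are equal.

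(2) Let $p\simeq q$ and $\theta(x)=(\theta_1(x),\theta_2(x))\in X\times BX$. The first component of $\lambda_X(\theta p)$ is $\theta_1(p)$, which is congruent to $\theta_1(q)$. The second consists of the pairs $(\mu,\sigma(p'))$, where $p\str{\mu}{H}p'$ is generic, $\sigma$ extends $\theta_1$, and $(\nu,\sigma(y))\in\theta_2(x)$ for all $(x,\nu,y)\in H$. By Theorem~\ref{thm:symbolic}, each of these is matched by a pair $(\mu,\sigma(q'))$ for $q$ with $p'\simeq q'$, and conversely. Now apply Theorem~\ref{thm:bhkr}.

(3) By (S1), only finitely many pairs of terms up to renaming are reachable from a given pair by generic transitions. On this finite set the largest symbolic bisimulation is computed by iteration.
\end{proof}

\section{There Is No Finite Presentation}\label{sec:nobase}

We have found a distributive law for the full equational theory. We now show that it cannot be presented by finitely many equations. The idea is to guard a variable $z$ by two requests on a private channel whose partner answers only once. Then $z$ can never act. To see this, however, one has to inspect both ends of the channel, and we keep these apart by a long network which no valid equation can fold up.

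Throughout this section $A$ has at least four names, $c$ is one of them, and $n\ge2$.

\subsection{Rigid Networks}

We define a term $N=N_{n+1}$, built from static operators and the variables $x_0,\dots,x_{n+1}$, using three names other than $c$. We call $x_0$ and $x_{n+1}$ its \emph{ends}. In a term where the $x_i$ occur once each and statically, we write $x_i\frown_a x_j$ if $a$ at $x_i$ is linked with $\bar a$ at $x_j$. This relation is symmetric, since all static operators commute with taking co-names. It says that there is a transition with hypotheses $(x_i,a,y)$ and $(x_j,\bar a,y')$, so by Theorem~\ref{thm:symbolic} it is the same for any two such terms related by $\simeq$.

If the calculus has no relabelling, we use names $a_0,a_1,a_2$, with indices modulo $3$, and put
\[
N_0=x_0\res a_1,\qquad N_j=(N_{j-1}\parallel x_j)\res a_{j+1}.
\]
For $k\ge-2$, let the \emph{channel} $K_k$ consist of those of $x_k,x_{k+1},x_{k+2}$ that exist, and give it the name $a_k$. Two variables are related by $\frown_{a_r}$ exactly when they lie in a common channel with name $a_r$. Distinct channels with the same name are disjoint.

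If the calculus has relabelling, we use names $a,b,d$ and put $N_0=x_0$ and
\[
N_j=\begin{cases}(N_{j-1}\parallel x_j[b\mapsto d])[d\mapsto b]&\text{if $j$ is odd,}\\
(N_{j-1}\parallel x_j[a\mapsto d])[d\mapsto a]&\text{if $j$ is even.}\end{cases}
\]
For $i<j$ we then have $x_i\frown_a x_j$ exactly when $j$ is odd, and $x_i\frown_b x_j$ exactly when $j$ is even. We call $a$ or $b$, accordingly, the \emph{colour} of the pair.

\begin{lemma}\label{lm:rigid}
Suppose that each $x_i$ occurs exactly once in a term $t$, at a static position, and that $t$ and $N$ have the same relations $\frown$ for all names other than $c$. Let $V$ be the set of those $x_i$ that lie below a given static position of $t$. Let $V'$ be either $V$ or its complement. If $V'$ contains neither end, then $|V'|\le1$.
\end{lemma}

\begin{proof}
First suppose there is no relabelling. Call a channel \emph{cut} if it meets both $V$ and its complement. Two distinct channels $K,K'$ with the same name $a$ cannot both be cut. For suppose they are, and take $u\in K\cap V$, $w\in K\setminus V$ and $u'\in K'\cap V$. Since $K'$ is cut, the label $a$ at $u'$ reaches the given position without being restricted. Since $u\frown_a w$, the label $a$ at this position is linked with $\bar a$ at $w$. So $u'\frown_a w$, which is false.

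Now suppose $|V'|\ge2$, and let $i<j$ be the least and the greatest index in $V'$. The channels $K_{i-2}$ and $K_{i-1}$ contain $x_{i-1}$ and $x_i$. The channels $K_{j-1}$ and $K_j$ contain $x_j$ and $x_{j+1}$. These are four distinct cut channels with only three names between them, a contradiction.

Next suppose there is relabelling. Let $u,u'\in V$ be distinct, say with colour $a$. At the parallel operator where they meet, $a$ at $u$ and $\bar a$ at $u'$ have become complementary. So $a$ at $u$ and $a$ at $u'$ have become equal, and they are linked with the same labels outside $V$. Hence each $w\notin V$ has the same colour with all members of $V$.

It follows that if $|V|\ge2$, and $j$ is its greatest index, then $V=\{x_0,\dots,x_j\}$. Indeed, if $x_{j-1}\notin V$, then $x_{j-1}$ has different colours with $x_j$ and with any other member of $V$. So $x_{j-1}\in V$, and every earlier variable lies in $V$ because it has different colours with $x_{j-1}$ and with $x_j$. Thus $|V|\le 1$ if $x_0\notin V$, and the complement of $V$ is empty if $V$ contains both ends.
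\end{proof}

We put a sender and a receiver at the ends of the network:
\begin{align*}
p_n&=N\bigl(c.(x_0\res c),\ x_1\res c,\ \dots,\ x_n\res c,\ \bar c.((x_{n+1}\res c)\parallel\bar c.z)\bigr)\res c,\\
q_n&=N\bigl(c.(x_0\res c),\ x_1\res c,\ \dots,\ x_n\res c,\ \bar c.(x_{n+1}\res c)\bigr)\res c.
\end{align*}
In any instance of $p_n$, the label $c$ is offered to the network only once, and it is consumed by the first $\bar c$. The subterm $\bar c.z$ never moves, so $p_n\simeq q_n$.

\subsection{An Invariant}

A term equivalent to $p_n$ need not be a network: it might, for instance, be a sum of left merges. We expose a network inside it by letting the middle variables move. Fix variables $x_1',\dots,x_n'$ not used elsewhere. A \emph{resolution} of $t$ is a term $t_n$ obtained by a sequence of transitions
\[
t=t_0,\qquad t_{i-1}\str{\tau}{(x_i,\tau,x_i')}t_i\quad(1\le i\le n).
\]
By (S2), each $x_i'$ occurs exactly once in $t_n$, at a static position. If $t\simeq p_n$, then Theorem~\ref{thm:symbolic} shows that $t_i$ is equivalent to $p_n$ with $x_1,\dots,x_i$ primed. By the same theorem, $t_n$ inherits two properties of $p_n$.
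\begin{enumerate}
\item[(P1)] The variable $z$ is not active in $t_n$, nor after any sequence of transitions without hypotheses.
\item[(P2)] The ends are not active in $t_n$, but both are active after any one transition without hypotheses.
\end{enumerate}

\begin{definition}
A \emph{trap} in a term is a pair of components $e,e'$ at different positions, with transitions without hypotheses
\[
e\tr{\alpha}\cdot\,,\qquad e\tr{\beta}\cdot\,,\qquad e'\tr{\gamma}\cdot\tr{\delta}e''
\]
such that $z$ is active in $e''$, the label $\alpha$ at $e$ is linked with $\gamma$ at $e'$, and $\beta$ at $e$ is linked with $\delta$ at $e'$. The two transitions of $e$ may coincide.
\end{definition}

So $e$ can answer each of the two requests that guard $z$, though not both in succession. The resolution of $p_n$ has a trap with $\alpha=\beta=c$. The resolution of $q_n$ has none, as it does not contain $z$.

Given a trap, consider the path from $e$ to $e'$ in the syntax tree. We call its highest node the \emph{apex}, and its other nodes, including $e$ and $e'$, the \emph{separating} positions. A \emph{side term} is a subterm whose root is not on the path, but is a child of a node of the path other than $e$ and $e'$.

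\begin{lemma}\label{lm:far}
Let $t$ be a resolution of a term equivalent to $p_n$. For any trap in $t$, at least $n-1$ side terms contain one of the variables $x_1',\dots,x_n'$.
\end{lemma}

\begin{proof}
The components $e$ and $e'$ are not variables, so they contain no variable at a static position, and hence none of the $x_i'$. Let $t$ perform the synchronisation of $\alpha$ with $\gamma$. By (P2), both ends are now active, and this can only be inside the results of $e$ and $e'$. Let them move by hypotheses $(x_0,\tau,x_0')$ and $(x_{n+1},\tau,x_{n+1}')$. These three transitions change $t$ only at the positions of $e$ and $e'$. By (S2) and Theorem~\ref{thm:symbolic}, Lemma~\ref{lm:rigid} applies to the resulting term and its primed variables.

The two ends do not lie below the same one of these positions, since $n\ge2$ middle variables lie outside it. So one end lies below each. By Lemma~\ref{lm:rigid}, each side term contains at most one of $x_1',\dots,x_n'$, and at most one of them is not below the apex.
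\end{proof}

To follow a trap through a derivation, we describe it in a way which is invariant under valid equations. Write $t=D[s]$, where the hole of $D$ is static, and let $w$ be a fresh variable. The position of $s$ is a \emph{sender} if there are labels $\alpha,\beta$ with
\[
s\tr{\alpha}\cdot\,,\qquad s\tr{\beta}\cdot\,,\qquad D[w]\str{\tau}{(w,\alpha,w')}\cdot\str{\tau}{(w',\beta,w'')}r,
\]
where $z$ is active in $r$. It is a \emph{receiver} if there are labels $\gamma,\delta$ with
\[
D[w]\str{\tau}{(w,\gamma,w')}\cdot\,,\qquad D[w]\str{\tau}{(w,\delta,w')}\cdot\,,\qquad s\tr{\gamma}\cdot\tr{\delta}r,
\]
where $z$ is active in $r$. By Theorem~\ref{thm:symbolic}, both properties depend only on the $\simeq$-classes of $s$ and $D[w]$.

\begin{lemma}\label{lm:trap}
Let $t$ be a resolution of a term equivalent to $p_n$.
\begin{enumerate}
\item Every separating position of a trap in $t$ is a sender or a receiver.
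\item If $t$ has a sender or a receiver, then it has a trap.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The linked labels of the trap pass through every separating position. Such a position is a sender if it is on the side of $e$, and a receiver if it is on the side of $e'$.

(2) In both cases the position divides the components of $t$ into two groups. For a sender, the first group consists of those inside $s$, and for a receiver, of those outside. In the first group there are components $e_1,e_2$, each with a transition available in $t$. The second group performs two successive transitions, linked with those of $e_1$ and $e_2$ respectively, after which $z$ is active. Let these two transitions take place at the positions of the components $e_1'$ and $e_2'$.

Suppose $e_1'$ and $e_2'$ are at different positions. Then $z$ is active after a single transition of one of them, say $e_i'$. But $e_i'$ can synchronise with $e_i$ in $t$, which contradicts (P1). So the two positions coincide. If $e_1$ and $e_2$ were at different positions, then $t$ could perform both synchronisations in succession, again contradicting (P1). So $e_1,e_1'$ is a trap.
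\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:nobase}
Consider a CCS calculus with at least four names, and let $k\ge 0$. The valid equation $p_{k+2}=q_{k+2}$ does not follow from the set of all valid equations in at most $k$ variables. In particular, the calculus has no finite base.
\end{theorem}

\begin{proof}
Put $n=k+2$. A derivation of $p_n=q_n$ gives a chain of terms from $p_n$ to $q_n$ in which consecutive terms have the form
\[
t=C[\sigma(l)],\qquad u=C[\sigma(r)],
\]
where $C$ is a context with one hole and $l=r$ is a valid equation in at most $k$ variables. All terms in the chain are equivalent to $p_n$, and we choose the $x_i'$ outside the derivation. It suffices to show that if $t$ has a resolution with a trap, then so has $u$.

\emph{Resolving $u$.} Let $t_0,\dots,t_n$ lead to a resolution with a trap. We construct corresponding transitions $u=u_0,\dots,u_n$. If $u_i=t_i$ for some $i$, then $t_n$ is a resolution of $u$ and we are done. Until this happens, we maintain
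\[
t_i=C_i[\sigma_i(l_i)],\qquad u_i=C_i[\sigma_i(r_i)],\qquad l_i\simeq r_i.
\]
Here each variable of $l_i$ or $r_i$ is either \emph{old} or \emph{new}. An old variable is a variable of $l=r$, and on it $\sigma_i$ agrees with $\sigma$. A new variable occurs exactly once in each of $l_i$ and $r_i$, at a static position.

By (S4), the transition from $t_i$ is derived along a single branch from an occurrence of $x_{i+1}$. If this occurrence is in $C_i$, we use the same derivation for $u_i$. Then either the hole is discarded and $u_{i+1}=t_{i+1}$, or only the context changes. Otherwise the occurrence is in $\sigma_i(v)$ for a variable $v$ of $l_i$, and we say that $v$ \emph{fires}. By (S3), the transition comes from a generic transition of $l_i$ with hypothesis $(v,\tau,v')$. Theorem~\ref{thm:symbolic} gives a matching transition of $r_i$, which defines $r_{i+1}$ and $u_{i+1}$. By (S2) the invariant is maintained, with $v'$ as a new variable.

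When a new variable fires, it disappears and $v'$ takes its place. An old variable $v$ fires at most once. For suppose that it fires for $x_i$ and later for $x_j$. Then $x_i$ is active in $\sigma(v)$, and hence in $t_{j-1}$, through the occurrence of $v$ which is about to fire. This is impossible, since $t_{j-1}$ is equivalent to a term without $x_i$. It follows that $l_n$ has at most $k$ new variables. Note also that every $x_i'$ below the hole of $C_n$ lies in the instance of a new variable, because $\sigma$ does not involve the $x_i'$.

\emph{Moving the trap.} Call a position of $t_n$ \emph{stable} if it belongs to $C_n$, the hole included, or to the instance of a new variable, its root included. We claim that some separating position of the trap is stable.

Suppose not. Then the apex is at or below the hole, and no node of the path lies in the instance of a new variable. Consider a side term containing some $x_i'$. This variable is below the hole, so it lies in the instance of a new variable. That instance does not meet the path, so it is contained in the side term. By Lemma~\ref{lm:far} there are at least $n-1=k+1$ such side terms, which are disjoint. This gives $k+1$ new variables, a contradiction.

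So let $t_n=D[s]$ at a stable separating position. We show that $u_n=D'[s']$ at a static position, with $s\simeq s'$ and $D[w]\simeq D'[w]$. If the position belongs to $C_n$, we take the same position in $u_n$. If it belongs to the instance of a new variable, we take the same position in the unique, static, instance of that variable in $u_n$. In either case one of $s$ and $D[w]$ is unchanged, and the other is rewritten by an instance of $l_n\simeq r_n$.

By Lemma~\ref{lm:trap}(1), the position in $t_n$ is a sender or a receiver. Hence so is the position in $u_n$, and $u_n$ has a trap by Lemma~\ref{lm:trap}(2).
\end{proof}

\section{Equations Modulo Weak Equivalences}\label{sec:weak}

Theorem~\ref{thm:symbolic} relies on the fact that $\tau$ is observable and cannot be restricted. We now abstract from $\tau$, so that restriction can hide a process completely.

A \emph{weak trace} of a process is the sequence of labels along a finite run, with $\tau$ omitted. A \emph{branching bisimulation}~\cite{vGW96} is a symmetric relation $R$ with the following property. If $p\mathrel Rq$ and $p\tr{\mu}p'$, then either $\mu=\tau$ and $p'\mathrel Rq$, or $q$ reaches by $\tau$-transitions some $q_1\tr{\mu}q'$ with $p\mathrel Rq_1$ and $p'\mathrel Rq'$. Two processes are \emph{rooted branching bisimilar} if each initial transition of either is matched by an equally labelled transition of the other, with branching bisimilar results.

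\begin{theorem}\label{thm:weak}
There is a number $n_0$ such that the following holds for every CCS calculus with at least $n_0$ names. Let $\approx$ be an equivalence on closed terms which includes rooted branching bisimilarity and is included in weak trace equivalence. Then the set of equations whose closed instances all hold modulo $\approx$ is $\Pi^0_1$-hard, and so is not recursively enumerable. This is already true of the equations built from $0$, prefixes, choice, parallel composition and restriction.
\end{theorem}

We reduce from Post's correspondence problem. A term without recursion cannot run a finite automaton, so we cannot check a proposed solution directly. Instead, the variables supply several words, which run against each other in silence, while a finite term listens for an error. Our equation says that whenever the words have been supplied, an error can be heard.

\subsection{A Form of Post's Problem}

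By a \emph{graph} we mean a finite directed graph without loops and without cycles of length two. A \emph{path} is a word of vertices in which consecutive letters are joined by an edge. We write $w|_U$ for the projection of a word $w$ to the letters in $U\cup\bar U$.

\begin{lemma}\label{lm:post}
There are disjoint finite sets $U$ and $V$, with union $\Gamma$, graphs $G_1,G_2$ on $\Gamma\cup\{\stopn\}$, and graphs $G_U$ on $U$ and $G_V$ on $V$, with the following property. From an instance of the halting problem one can compute a path $s_i\in\Gamma^+$ of $G_i$, for $i=1,2$, such that the languages
\[
L_i=\{w\in s_i\Gamma^*\mid w\,\stopn\text{ is a path of }G_i\}
\]
satisfy the following.
\begin{enumerate}
\item The words $w|_U$ with $w\in L_1\cup L_2$ are paths of $G_U$, and none of them is a proper prefix of another. The same holds for $V$ and $G_V$.
\item The instance halts if and only if there are $w_1\in L_1$ and $w_2\in L_2$ with $w_1|_U=w_2|_U$ and $w_1|_V=w_2|_V$.
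\end{enumerate}
\end{lemma}

\begin{proof}
Apply the usual reduction to the modified correspondence problem~\cite[Section~8.5]{HU79} to a universal machine. This gives fixed pairs $(g_1,h_1),\dots,(g_m,h_m)$ of nonempty words, and a computable pair $(g_0,h_0)$ of nonempty words for each instance, over a fixed alphabet. The instance halts if and only if $g_0g_{i_1}\cdots g_{i_l}=h_0h_{i_1}\cdots h_{i_l}$ for some $i_1,\dots,i_l\ge1$.

Take a finite automaton which writes one letter per transition, on an upper or a lower tape, and behaves as follows. It writes an arbitrary nonempty upper word and then an arbitrary nonempty lower word, arriving in a loop state. From there it repeatedly chooses $i$, writes $g_i$ above and $h_i$ below, and returns. Finally it writes a new letter $\dashv$ above, then $\dashv$ below, and stops. Let its states also count, modulo $3$, the letters written on each tape. Let $U$ and $V$ be its sets of upper and lower transitions. The \emph{phase} of a transition is the count for its own tape before it is taken.

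The graph $G_1$ joins consecutive transitions of the automaton. The graphs $G_U$ and $G_V$ join $a$ to $b$ when the phase of $b$ is one more than that of $a$. The graph $G_2$ joins $a\in U$ to $b\in V$ when they have the same phase and write the same letter. It joins $b\in V$ to $a\in U$ when $b$ does not write $\dashv$ and the phase of $a$ is one more than that of $b$. In addition, $G_1$ and $G_2$ join every lower transition writing $\dashv$ to $\stopn$. The counts exclude loops and cycles of length two.

Let $s_1$ be the initial run which writes $g_0$ and $h_0$ and ends in the loop state, and let $s_2$ be its first transition. Then $L_1$ is the set of complete runs extending $s_1$. The language $L_2$ consists of the words $a_1b_1\cdots a_lb_l$ with $a_1=s_2$ in which $a_j\in U$ and $b_j\in V$ have phase $j-1$ and write the same letter, this letter being $\dashv$ exactly for $j=l$. In both languages, each projection has consecutive phases and writes $\dashv$ exactly at its last position. This gives~(1). A word in $L_1$ has the same projections as a word in $L_2$ exactly when it writes the same word on both tapes. This gives~(2).
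\end{proof}

\subsection{Tests}

We assume that $A$ includes $\Gamma$ and two further names $\stopn$ and $\omega$, so $n_0=|\Gamma|+2$. For $S\subseteq A$ write $x\only S$ for $x\res(A\setminus S)$. For a word $w$ of labels, $\bar w$ is its letterwise complement, and $w.p$ denotes iterated prefixing. Two words are \emph{comparable} if one is a prefix of the other. We put
\[
W=\omega.0+\tau.0,
\]
and say that a closed term \emph{succeeds} if it has the weak trace $\omega$, and \emph{fails} otherwise.

Let $G$ be a graph on a set $S$ of names other than $\omega$. A pair $(\alpha,\beta)$ of labels in $S\cup\bar S$ is \emph{allowed} if $\beta=\bar\alpha$, or if it equals $(a,b)$ or $(\bar a,\bar b)$ for an edge from $a$ to $b$. Define
\[
\Cmp_G(x,y)=\Bigl(x\only S\ \parallel\ y\only S\ \parallel\sum_{(\alpha,\beta)\text{ not allowed}}\bar\alpha.\bar\beta.W\Bigr)\res S.
\]
For a word $w$ of labels, let $\red(w)$ be obtained by erasing all bars and then collapsing each block of equal adjacent letters to one letter.

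\begin{lemma}\label{lm:cmp}
\begin{enumerate}
\item If $w$ is a path of $G$, then $\Cmp_G(w.0,\bar w.0)$ fails.
\item Suppose that $\Cmp_G(p,q)$ fails, and let $w$ and $\bar v$ be weak traces of $p$ and $q$ respectively, over $S\cup\bar S$. Then $w$ and $v$ are comparable. If they are equal, then $\red(w)$ is a path of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Until the third component moves, the first two advance together. Suppose that it takes the letter $w_i$ from the first component, the other case being symmetric. The first component now offers at most $w_{i+1}$, and the second offers $\bar w_i$. These cannot synchronise, since $G$ has no loops. Both $(w_i,w_{i+1})$ and $(w_i,\bar w_i)$ are allowed, so the third component is blocked too.

(2) Suppose that $w$ and $v$ are not comparable. Let $p$ and $q$ run together up to the first difference. There they offer labels $\alpha$ and $\beta\ne\bar\alpha$, which the third component can read in either order. So $(\alpha,\beta)$ and $(\beta,\alpha)$ are both allowed, and $G$ has a loop or a cycle of length two, a contradiction.

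If $w=v$, then $p$ and $q$ can run together up to any position, after which the third component can read the next two letters of $w$. Hence all pairs of consecutive letters of $w$ are allowed, and $\red(w)$ is a path.
\end{proof}

We also need a test for an initial segment $s=a_1\cdots a_m$. With $S=\Gamma\cup\{\stopn\}$, let
\[
\Pre_s(x)=\Bigl(x\only S\ \parallel\ \sum_{i=1}^m\ \sum_{\alpha\in(S\cup\bar S)\setminus\{a_i\}}\bar a_1\cdots\bar a_{i-1}.\bar\alpha.W\Bigr)\res S.
\]
Then $\Pre_s(p)$ fails exactly when every weak trace of $p$ over $S\cup\bar S$ is comparable with $s$.

Our equation has twelve variables $z_j,u_j,v_j$ for $1\le j\le4$. Let $\epsilon_1=\epsilon_3=\stopn$ and $\epsilon_2=\epsilon_4=\overline{\stopn}$. Define $P=P_1$ by $P_5=W$ and
\[
P_j=\Bigl(\bigl(z_j\only(\Gamma\cup\{\stopn\})\parallel u_j\only U\parallel v_j\only V\bigr)\res\Gamma\ \parallel\ \bar\epsilon_j.P_{j+1}\Bigr)\res\stopn .
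\]
The processes $u_j\only U$ and $v_j\only V$ can communicate only with $z_j$. So a closed instance $\sigma(P)$ succeeds if and only if there are words $t_1,\dots,t_4$ over $\Gamma\cup\bar\Gamma$ such that, for each $j$,
\begin{equation}\label{eq:premise}
t_j\epsilon_j,\quad\overline{t_j|_U},\quad\overline{t_j|_V}\qquad\text{are weak traces of}\qquad\sigma(z_j),\quad\sigma(u_j),\quad\sigma(v_j).
\end{equation}
Finally let $Q=\tau.Q_1+\dots+\tau.Q_6$, where
\begin{align*}
Q_1&=\Pre_{s_1}(z_1),&Q_2&=\Cmp_{G_1}(z_1,z_2),&Q_5&=\Cmp_{G_U}(u_4,u_1),\\
Q_3&=\Pre_{s_2}(z_3),&Q_4&=\Cmp_{G_2}(z_3,z_4),&Q_6&=\Cmp_{G_V}(v_4,v_1).
\end{align*}

\begin{lemma}\label{lm:halt}
The instance halts if and only if there is a closed substitution $\sigma$ such that $\sigma(P)$ succeeds and $\sigma(Q)$ fails.
\end{lemma}

\begin{proof}
If the instance halts, take $w_1,w_2$ as in Lemma~\ref{lm:post}(2) and put $(t_1,t_2,t_3,t_4)=(w_1,\bar w_1,w_2,\bar w_2)$. Let $\sigma$ send each variable to $w.0$, where $w$ is the word assigned to it in~\eqref{eq:premise}. Then $\sigma(P)$ succeeds. The tests $Q_1$ and $Q_3$ fail since $w_i$ begins with $s_i$. The other four fail by Lemmas~\ref{lm:cmp}(1) and~\ref{lm:post}(1).

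Conversely, let $t_1,\dots,t_4$ satisfy~\eqref{eq:premise}, and suppose that all six tests fail. By Lemma~\ref{lm:cmp}(2) for $Q_2$, the words $t_1\stopn$ and $\bar t_2\stopn$ are comparable. They contain $\stopn$ only in the last position, so they are equal, and $\red(t_1)\stopn$ is a path of $G_1$. By $Q_1$, the word $t_1\stopn$ is comparable with $s_1\in\Gamma^+$, so $t_1$ begins with $s_1$. As $\red$ preserves prefixes and fixes paths, $w_1=\red(t_1)$ belongs to $L_1$. In the same way, $Q_3$ and $Q_4$ give $t_4=\bar t_3$ and $w_2=\red(t_3)\in L_2$.

Now $t_3|_U$ is a weak trace of $\sigma(u_4)$, and $\overline{t_1|_U}$ is one of $\sigma(u_1)$. By $Q_5$, the words $t_1|_U$ and $t_3|_U$ are comparable, and hence so are their images under $\red$. We have $\red(t_1|_U)=\red(w_1|_U)=w_1|_U$, because $w_1|_U$ is a path, and likewise $\red(t_3|_U)=w_2|_U$. By Lemma~\ref{lm:post}(1), these comparable words are equal. The same argument with $Q_6$ gives $w_1|_V=w_2|_V$, so the instance halts.
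\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Consider the equation
\begin{equation}\label{eq:hard}
\tau.(\tau.P+Q)=\tau.Q,
\end{equation}
which is computable from the instance. If the instance halts, then by Lemma~\ref{lm:halt} some closed instance of the left-hand side has the weak trace $\omega$, and that of the right-hand side does not.

Suppose the instance does not halt, and let $\sigma$ be closed. By Lemma~\ref{lm:halt}, the terms $\sigma(\tau.P+Q)$ and $\sigma(Q)$ either both succeed or both fail. Consider the states reachable from them. All actions of these states are $\tau$ or $\omega$. A state can perform $\omega$ only through a component $W$ belonging to a test, and no other copy of $W$ in that state can ever contribute an $\omega$. So every $\omega$-transition leads to a failing state, and a state with an $\omega$-transition also has a $\tau$-transition to a failing state.

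Relate all succeeding states to $W$ and all failing states to $0$. The symmetric closure of this relation is a branching bisimulation. Indeed, a failing state has only $\tau$-transitions to failing states. A transition of a succeeding state either is a $\tau$-transition to a succeeding state, or leads to a failing state and is matched by $W$. Conversely, a succeeding state reaches by $\tau$-transitions a state which can perform $\omega$, and this state matches both transitions of $W$.

Hence the two sides of~\eqref{eq:hard} are rooted branching bisimilar under $\sigma$. So \eqref{eq:hard} holds modulo $\approx$ for all closed substitutions if and only if the instance does not halt.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:weak}, no proof system with a recursively enumerable set of theorems derives exactly those equations of CCS which hold modulo $\approx$. This is so whatever auxiliary operators, sorts or inference rules the system uses.
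\end{corollary}

\section{Discussion and Conclusion}\label{sec:conc}

For recursion-free CCS, the preservation criterion of~\cite{BHKR15} loses nothing: the whole equational theory modulo strong bisimilarity is preserved, and so it carries a distributive law. The obstacle to presenting this law lies in the equations, which need unboundedly many variables. After abstraction from $\tau$, and given enough names, the equations cannot even be enumerated.

Symbolic transitions and bisimulation under formal hypotheses are due to de Simone~\cite{dS85}. Rensink~\cite{Ren00} compared this notion with bisimilarity of all closed instances and with an intermediate, hypothesis-preserving, notion. The notions differ in general, and he studied when they agree. Rule-matching bisimilarity~\cite{ACI12} extends de Simone's method to GSOS and is complete for certain classes of operators. Its relation to preservation of equations was raised as a question in~\cite{BHKR15}. By Theorem~\ref{thm:symbolic}, on CCS every sound method which subsumes symbolic bisimulation proves exactly the valid equations, and these form a preserved set.

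The markers of Section~\ref{sec:preserved} adapt the substitutions used in~\cite{Mol89,AFIL09}. The difference is that we release a marker in parallel with each hypothesised transition, which lets it pass through restrictions and relabellings. Refuting a finite base by an invariant of derivations is also Moller's method~\cite{Mol89}. His obstruction is the expansion law, which the two merges remove. The rigid networks and traps of Section~\ref{sec:nobase} give an obstruction that no dynamic operators remove. In particular, the finite bases of~\cite{AFIL09} and~\cite{AILT08} have no common generalisation, and by Theorem~\ref{thm:weak} the base of~\cite{ACIL22} has no analogue with restriction over arbitrary finite alphabets. The reduction in Section~\ref{sec:weak} follows the classical pattern of recognising invalid computations~\cite{HU79}. Its new part is Lemma~\ref{lm:cmp}, which does this with no recursion, and with a listener that cannot tell which process it hears.

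Several questions remain. Theorem~\ref{thm:nobase} does not cover fewer than four names, calculi with only injective relabellings, or auxiliary operators which persist after a transition. We do not know whether some finite set of such GSOS operators yields a finite base modulo strong bisimilarity. Theorem~\ref{thm:weak} uses restrictions which hide all names outside a given finite set. These are ordinary finite restrictions when the alphabet is finite. For an infinite alphabet with finite restrictions only, our proof does not apply, and decidability modulo observation congruence remains open.

\end{document}
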